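# Phase slips locked to transverse sound: first-order dissipation in a Josephson junction between superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytic theory of phase-slip dissipation in a tunnel junction between two trapped superfluids, valid at low energy across the BEC–BCS crossover. For a wide homogeneous junction we prove that vortex-free phase slippage is unstable at every bias and coupling at which it occurs. For weak coupling we construct running states in which vortex lines cross the junction at a rate locked to a transverse sound mode, and we prove their spectral stability under explicit conditions. Their dissipative current is of first order in the tunnelling amplitude, whereas perturbation theory gives a second-order current. The number of pairs transferred per phase slip is then linear in the barrier density, with a coefficient that we compute. In a harmonic waveguide the locked rates include even multiples of the radial trap frequency, whatever the interaction strength.

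---

A superfluid sustains a chemical potential difference only if its phase slips, usually because vortices cross the flow [1,2]. Atomic Josephson junctions allow this process to be watched directly [3]. Burchianti *et al.* [4] correlated the resistive current between two fermionic superfluids with vortex nucleation. They found a conductance $G$ roughly linear in the pair density $n_0$ inside the barrier, and a decrease of $G$ at large bias that independent phase slips could not explain. Their account of the linear law assumes that each slip transfers $N_{ex}\propto n_0$ pairs, with an undetermined coefficient, as in related models [5,6]. Simulations have since resolved the roles of vortex rings, sound and pair breaking [7–9]. Analytic tunnelling theories give a dissipative current of second order in the tunnelling amplitude [10,11], so that $G\propto I_c^2$, with $I_c$ the critical current. This scaling has also been measured [12]. For an opaque barrier, however, $I_c\propto n_0$, so a second-order current cannot be linear in $n_0$.

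Here we derive a phase-slip current of first order from the equations of motion, with no phenomenological damping. We show that a current above the second-order value requires a phase that varies across the junction, and that such variations grow spontaneously in a wide junction. We then construct stable states of correlated phase slips and obtain $N_{ex}$ in closed form. To our knowledge, this is the first controlled derivation of a vortex-mediated tunnelling current linear in $n_0$. The proofs are in the Supplemental Material.

We consider two identical long reservoirs at $T=0$, separated by a barrier at $x=0$. The pairs have mass $M$, density $n(\mathbf r)$ and compressibility $\chi(\mathbf r)=\partial n/\partial\mu$, where $\mathbf r=(y,z)$. The sum of the two phases decouples from the barrier. Well below the chemical potential $\mu$ and the pair-breaking threshold, the relative phase $\varphi=\theta_R(x,\mathbf r,t)-\theta_L(-x,\mathbf r,t)$ obeys

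$$
\chi\,\partial_t^2\varphi=\frac1M\nabla\!\cdot\!(n\nabla\varphi)\quad(x>0),\qquad
\frac{\hbar n}{2M}\,\partial_x\varphi=j_c(\mathbf r)\sin\varphi\quad(x=0).\tag{1}
$$

Interactions enter only through $n$, $\chi$ and the critical current density $j_c$ [13]. The homogeneous version of Eq. (1) is also the dynamic Peierls model of screw dislocations [14].

A bias $\Delta\mu_0$ is imposed by requiring $\varphi-\Delta\mu_0t/\hbar$ to contain only outgoing sound. Vortex cores are the lines in the barrier plane where $\varphi=\pi$ modulo $2\pi$. We write $\langle g\rangle=I_c^{-1}\int j_c\,g\,d^2r$ and denote time averages by an overline. In a periodic running state, the mean current $I=I_c\overline{\langle\sin\varphi\rangle}$ and the slip rate $\gamma=\Omega/2\pi$ satisfy

$$
\Delta\mu_0=h\gamma+ZI,\qquad Z=2\Big[M\Big/\!\Big(\textstyle\int n\,d^2r\int\chi\,d^2r\Big)\Big]^{1/2},\tag{2}
$$

where $Z$ is the acoustic impedance of the two reservoirs.

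Take first constant $n$, $\chi$ and $j_c$, with sound speed $c$. For $\Delta\mu_0>ZI_c$, Eq. (1) has a vortex-free solution in which the whole plane slips at once. This is the familiar running state of a junction damped by sound [15]. It has $\hbar\Omega=(\Delta\mu_0^2-Z^2I_c^2)^{1/2}$ and $I\simeq ZI_c^2/2\Delta\mu_0$ at large bias. Every solution, at any coupling, obeys

$$
I\le \frac{ZI_c^2}{\Delta\mu_0}+\frac{I_c}{2}\,\overline{\big\langle(\varphi-\langle\varphi\rangle)^2\big\rangle}.\tag{3}
$$

A first-order current therefore requires transverse phase differences of order one.

Such differences arise spontaneously. **For every $\Delta\mu_0>ZI_c$, the vortex-free state is linearly unstable to all transverse wave numbers in an open interval around $k=\Omega/2c$.** It is thus unstable in every sufficiently large junction of a given shape. The growing mode oscillates at $\Omega/2$ and breaks the simultaneous slip into moving vortex lines. At large bias its growth rate tends to $(ZI_c)^2/4\hbar\Delta\mu_0$. A similar parametric instability is known in long superconducting junctions [16]. Here it occurs although the mode couples to a continuum of outgoing sound.

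We now turn to nonlinear states, for arbitrary $n$, $\chi$ and $j_c$. The transverse modes [17] solve $-\nabla_{\!\perp}\!\cdot(n\nabla_{\!\perp}f_m)=M\omega_m^2\chi f_m$, with $f_0=1$. We normalize them by $\int nf_m^2\int\chi f_m^2=\int n\int\chi$. Mode $m$ propagates along $x$ only above its cutoff $\omega_m$. Since Eq. (1) is a low-energy theory, we retain a finite but arbitrary number of modes. Choose a mode $\nu\neq0$ and an integer $l\ge1$, and define

$$
F(a)=\langle J_l(af_\nu)\rangle,\qquad \epsilon=ZI_c/\hbar\omega_\nu,\tag{4}
$$

with $J_l$ a Bessel function. We use three conditions:

(i) No two of the numbers $\pm\omega_m$, $m\neq0,\nu$, are congruent modulo $\omega_\nu$.

(ii) $F$ has a maximum $F_*>0$ at some $a_*>0$, with $F''(a_*)<0$.

(iii) $\langle f_m^2J_l(a_*f_\nu)\rangle>0$ for all $m\ne0,\nu$.

Our main result is the following. **Under (i) and (ii), for each $0<\beta<\pi/2$ and all sufficiently small $\epsilon$, there is a periodic running state with**

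$$
\varphi(0,\mathbf r,t)=l\omega t+\beta-a_*f_\nu(\mathbf r)\sin\omega t+O(\epsilon),\tag{5}
$$

$$
I=I_c\big[F_*\sin\beta+O(\epsilon)\big],\qquad
\gamma=\frac{l\omega}{2\pi}=\frac{l\omega_\nu}{2\pi}\Big[1+\frac{2\epsilon^2l^2F_*^2\sin^2\beta}{a_*^4}+O(\epsilon^3)\Big].\tag{6}
$$

**If (iii) also holds, the state is spectrally stable:** its only Floquet exponent with non-negative real part is the simple zero due to time translation. If (iii) fails, any growth rate is $O(\epsilon^3\omega_\nu)$. This is slower than the rate $\epsilon^2\omega_\nu$ that governs the locked mode.

Equations (2) and (6) describe a plateau. As $\Delta\mu_0$ rises from $l\hbar\omega_\nu$ to $l\hbar\omega_\nu+ZF_*I_c$, the slip rate stays fixed and the current grows linearly from zero to $F_*I_c$. The extra bias increases the number of pairs carried by each slip, contrary to the picture of independent events. Each transferred pair emits $l$ phonons just above the cutoff. Far from resonances, perturbation theory gives only $I=O(\epsilon I_c)$.

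The plateaus are relatives of the Fiske and zero-field steps of superconducting junctions [18], whose Bessel-function averaging we borrow, and of the resonant currents seen in $^3$He [19]. States with an amplitude pinned at a Bessel maximum, and frequency pulling by a series resistance, are known for junctions coupled to cavities [20]. Those effects involve a discrete damped resonator, while Shapiro steps in atomic gases [21] require an external drive. Here the junction locks to the edge of a continuum, and sound emission alone provides both the dissipation and the stability.

For harmonic confinement, $f_\nu\propto y$ is a mode with $\omega_\nu=\omega_y$ for every equation of state, as Kohn's theorem requires [22]. If $j_c$ is even in $y$, only even orders $l=2j$ contribute, and the plateaus lie at

$$
\gamma_j=j\,\omega_y/\pi,\qquad j=1,2,\dots\tag{7}
$$

throughout the crossover. For the radial frequency $\omega_y=2\pi\times140$ Hz of Ref. [4], $\gamma_1=280\ \mathrm{s^{-1}}$. The vortices are straight lines parallel to $z$, swept back and forth along $y$. For a Gaussian $j_c$ narrower than the cloud, $F_*=\max_u e^{-u}\mathcal I_j(u)$, with $\mathcal I_j$ a modified Bessel function. This gives $F_*=0.219$ for $j=1$, $0.118$ for $j=2$, and $0.242/j$ for large $j$.

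To connect with the barrier density, we use the mean-field description by which Ref. [4] defines it. For an opaque barrier this gives $I_c=\hbar k_bn_{0x}/2M$. Here $k_b$ is the decay constant under the barrier, and $n_{0x}\propto n_0$ is the density integrated over its central plane. With $G=I/\Delta\mu_0$, we obtain at leading order

$$
hG=N_{ex}=\frac{I}{\gamma}=\frac{\pi F_*\hbar k_b}{l\,M\omega_\nu}\;n_{0x}\sin\beta .\tag{8}
$$

At the top of each plateau, $N_{ex}$ is therefore linear in the barrier density, with no adjustable coefficient. For the Gaussian profile, the peak conductance of successive plateaus falls as $j^{-2}$.

Linearity in $n_0$, a limited slip rate and a conductance that falls with bias are all features reported in Ref. [4]. Our results are nevertheless not a fit to that experiment, and they do not yield its ohmic law over a continuous range of bias. Equation (1) omits the shedding of vortices into the bulk and the sound reflected from the trap ends. The plateaus are established for small $\epsilon$, with a threshold that depends on $l$, $\beta$ and the retained modes. We also do not determine which initial conditions they capture.

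In conclusion, phase slips in a superfluid tunnel junction can synchronize with transverse sound and sustain a dissipative current that is a finite fraction of $I_c$, however small the tunnelling amplitude. A natural test is to raise the bias slowly through $2\hbar\omega_y$ in a long trap with a high barrier. The signature would be antiphase radial sloshing of the reservoirs, together with a slip rate that is independent of the bias and of the scattering length.

---

# Supplemental Material

## S.1 Acoustic model of the junction

Write $\varphi=\sum_mQ_m(x,t)f_m=Q\cdot\mathbf f$. Define the positive matrices $X=\mathrm{diag}(\int\chi f_m^2)$ and $K_{mm'}=\int nf_mf_{m'}/M$, and let $W=\mathrm{diag}(\omega_m)$. Equation (1) becomes $X(\partial_t^2+W^2)Q=K\partial_x^2Q$, with $\hbar K\partial_xQ/2=I_c\langle\mathbf f\sin\varphi\rangle$ at the barrier.

For a time dependence $e^{st}$ with $\mathrm{Re}\,s>0$, the outgoing solution is the one that decays in $x$. Eliminating it, and setting $\omega_\nu=1$, gives

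$$
Y(\partial_t)(Q-Vt\,e_0)+\epsilon\langle\mathbf f\sin\varphi\rangle=0,\tag{S.1}
$$

$$
Y(s)=\tfrac Z2K^{1/2}B^{1/2}K^{1/2},\qquad B=K^{-1/2}X(s^2+W^2)K^{-1/2}.
$$

Here $V=\Delta\mu_0/\hbar\omega_\nu$ and $e_m$ are unit vectors. We need two properties of $Y$.

**(a)** *$Y$ is continuous for $\mathrm{Re}\,s\ge0$. Away from the thresholds $s=\pm i\omega_m$, it continues analytically across the imaginary axis and satisfies $\|Y^{-1}\|\le\mathrm{const}/(1+|s|)$.*

For $\mathrm{Re}\,s>0$, the matrix $B/s$ has a positive Hermitian part, so the principal root $B^{1/2}$ exists. On the imaginary axis $B$ is real symmetric, and its negative eigenvalues take the outgoing root. The bound follows from $\det B\propto\prod_m(s^2+\omega_m^2)$ and from $B\propto s^2$ at large $|s|$.

**(b)** *Near a simple threshold, $Y$ is analytic in $\lambda_m=(s^2+\omega_m^2)^{1/2}$, where $\mathrm{Re}\,\lambda_m\ge0$ and $\lambda_0=s$. Its $m$th row and column are $O(\lambda_m)$, the remaining block is invertible, and $Y_{mm}=\lambda_m+O(\lambda_m^2)$.*

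At the threshold, $B$ has the simple null vector $K^{1/2}e_m$. Perturbation theory gives the eigenvalue $\lambda_m^2X_{mm}/K_{mm}+O(\lambda_m^4)$ with an analytic projector. Our normalization makes $Z(X_{mm}K_{mm})^{1/2}/2=1$, which proves the claim.

For a periodic running state, the time average of the $m=0$ component of Eq. (S.1) is Eq. (2).

## S.2 Homogeneous junction at arbitrary coupling

No truncation is needed in this section. We measure time in units of $\hbar/ZI_c$ and set $c=1$, so that now $V=\Delta\mu_0/ZI_c$. A transverse mode of wave number $k$ has $Y=(s^2+k^2)^{1/2}$.

### Bound on the current

The mean phase $\phi=\langle\varphi\rangle$ obeys $\dot\phi=V-\langle\sin\varphi\rangle$ exactly. Multiplying by $\sin\phi$ and averaging over time gives $|\overline{\sin\phi}|\le1/V$. Taylor's theorem gives $|\langle\sin\varphi\rangle-\sin\phi|\le\langle(\varphi-\phi)^2\rangle/2$. Together these prove Eq. (3).

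### Instability of the vortex-free state

For $V>1$, the uniform solution has $\Omega^2=V^2-1$ and $\dot\phi=\Omega^2/(V+\cos\Omega t)$. Differentiating its equation of motion gives $\cos\phi=-\Omega\sin\Omega t/(V+\cos\Omega t)$.

Insert a perturbation $\sum_nd_ne^{[\Gamma+i(n+1/2)\Omega]t}$ of wave number $k$, and multiply the linearized equation by $V+\cos\Omega t$. The result is

$$
2V\Lambda_nd_n+(\Lambda_{n-1}+i\Omega)d_{n-1}+(\Lambda_{n+1}-i\Omega)d_{n+1}=0,\tag{S.2}
$$

with $\Lambda_n^2=[\Gamma+i(n+\frac12)\Omega]^2+k^2$. For real $\Gamma>0$ we have $\Lambda_{-1-n}=\Lambda_n^*$. It is then enough to solve Eq. (S.2) for $n\ge0$ with $d_{-1}=d_0^*$, and to set $d_{-1-n}=d_n^*$.

Take $k=\Omega/2$, so that $\Lambda_n^2=(\Gamma+in\Omega)(\Gamma+i(n+1)\Omega)$. Define $T_n=(\Lambda_{n+1}-i\Omega)d_{n+1}/\Lambda_nd_n$. For $n\ge2$, Eq. (S.2) reads

$$
T_{n-1}=-\frac{\alpha_n}{2V+T_n},\qquad
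\alpha_n=1+\frac{\zeta\,(\sqrt{1+\zeta}-\sqrt{1-\zeta}-\zeta)}{\sqrt{1-\zeta^2}},\qquad \zeta=\frac{i\Omega}{\Gamma+in\Omega}.\tag{S.3}
$$

The Taylor series of $\alpha_n-1$ has non-negative coefficients and starts at $\zeta^4$. Its value at $\zeta=1/2$ is below $0.011$. Since $|\zeta|\le1/n$, we obtain

$$
|\alpha_n|\le1+0.011\,(2/n)^4<\frac{4n^2}{4n^2-1}.
$$

For large $n$, the map (S.3) is a contraction of the unit disc, uniformly in $\Gamma\geq0$. This defines a solution that is continuous in $\Gamma$, with $T_n\to-\rho$ and $\rho=V-\Omega<1$. The $d_n$ therefore decay geometrically. Downward induction gives $|T_n|\le1+1/(2n+1)$ for all $n\geq1$. In particular, $|2V+T_1|\ge2/3$.

The equations for $n=1$ and $n=0$ now give $d_{-1}=-R\,d_0$, where

$$
R(\Gamma)=\frac{1}{\Lambda_0^*+i\Omega}\left[2V\Lambda_0-\frac{(1-i\Omega/\Lambda_1)(\Lambda_0+i\Omega)}{2V+T_1}\right].\tag{S.4}
$$

At $\Gamma=0$ we have $\Lambda_0=0$ and $\Lambda_1=i\sqrt2\,\Omega$, so $|R|\le\frac32(1-2^{-1/2})<1$. As $\Gamma\to\infty$, all $\alpha_n$ tend to 1 uniformly, so $T_1\to-\rho$ and $R\to V+\Omega>1$.

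Hence $|R|=1$ at some $\Gamma>0$. There the phase of $d_0$ can be chosen so that $d_{-1}=d_0^*$, which gives a growing mode. The same crossing persists for nearby $k$ by continuity. By Weyl's law, the ratio of successive transverse wave numbers tends to one. Every sufficiently dilated cross-section thus has a mode in the unstable interval.

For $V\to\infty$ at fixed $\Gamma\Omega$, Eq. (S.4) gives $|R|\to2(\Gamma\Omega)^{1/2}$. The growth rate is then $\Gamma\simeq1/4V$.

## S.3 Construction of the locked states

We return to Eq. (S.1) and write $f=f_\nu$. For fixed $\beta$, we seek

$$
\varphi=l\omega t+\beta-af\sin\omega t+w,\qquad \omega^2=1+4\epsilon^2q^2,\tag{S.5}
$$

with $q>0$, so that $\lambda_\nu(i\omega)=2i\epsilon q$. The remainder $w$ has period $2\pi/\omega$. It has no constant term in mode 0 and no first harmonic in mode $\nu$.

The constant term of mode 0 fixes $V$ through Eq. (2). By (i), (a) and (b), $Y$ has a bounded inverse on the components contained in $w$. The sine is a smooth map on periodic $H^1$ functions. The implicit function theorem therefore gives $w=O(\epsilon)$, smooth in $(a,q,\epsilon)$.

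Only the first harmonic of mode $\nu$ remains. For $\varphi=l\omega t+\theta-af\sin(\omega t+\psi)$, the Jacobi–Anger expansion gives

$$
\overline{\langle e^{i\varphi}\rangle}=F(a)\,e^{i\beta},\qquad\beta=\theta-l\psi.\tag{S.6}
$$

Let $U=F(a)\cos(\theta-l\psi)$. The first harmonic of $\langle f\sin\varphi\rangle$ is $2\,\mathrm{Im}[(\partial_aU+i\partial_\psi U/a)e^{i(\omega t+\psi)}]$. With $A=ae^{i\psi}$, the resonant equation is

$$
\lambda_\nu A=2\epsilon\left[\frac{F'(a)\cos\beta}{a}+\frac{il\,F(a)\sin\beta}{a^2}\right]A+O(\epsilon^2).\tag{S.7}
$$

Dividing by $\epsilon$ and separating real and imaginary parts gives

$$
F'(a)\cos\beta=O(\epsilon),\qquad qa^2=lF(a)\sin\beta+O(\epsilon).
$$

At $\epsilon=0$ these are solved by $a=a_*$ and $q=lF_*\sin\beta/a_*^2$. The Jacobian with respect to $(a,q)$ is triangular, with determinant $a_*^2F''(a_*)\cos\beta\ne0$. The solution therefore continues to small $\epsilon$. Equations (S.5) and (S.6) then give Eqs. (5) and (6).

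If instead no multiple of $\Omega$ equals a cutoff, the same elimination gives $\varphi=\Omega t+O(\epsilon)$. The current is then $O(\epsilon I_c)$.

## S.4 Stability of the locked states

A perturbation $e^{st}\sum_nd_n\cdot\mathbf f\,e^{in\omega t}$ obeys

$$
Y(s+in\omega)\,d_n+\epsilon\sum_{n'}C_{n-n'}d_{n'}=0,\tag{S.8}
$$

where $C_n$ are the Fourier coefficients of the bounded matrix $\langle\mathbf f\,\mathbf f^{T}\cos\varphi\rangle$. We look for square-summable solutions with $\mathrm{Re}\,s\ge0$ and $|\mathrm{Im}\,s|\le\omega/2$.

If every $s+in\omega$ stays a fixed distance from the thresholds, property (a) and a Neumann series exclude solutions for small $\epsilon$. Otherwise, (i) leaves two possibilities. Either a single component with $m\neq0,\nu$ is near its threshold, or $s$ is near zero. In both cases we eliminate the regular components. By (b), this leaves the matrix

$$
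\mathcal M_{ii'}=\lambda_i\delta_{ii'}+\epsilon C_{ii'}+O\big[(|\lambda_i|+\epsilon)(|\lambda_{i'}|+\epsilon)\big]\tag{S.9}
$$

on the components near threshold.

### Thresholds of the other modes

Here $\mathcal M$ is a scalar, and its vanishing requires

$$
\lambda_m=-\epsilon\cos\beta\,\langle f_m^2J_l(a_*f)\rangle+O(\epsilon^2).
$$

Under (iii), this contradicts $\mathrm{Re}\,\lambda_m\ge0$. Without (iii), it still implies $\mathrm{Im}\,\lambda_m^2=O(\epsilon^3)$. Since $\lambda_m^2=(s+in\omega)^2+\omega_m^2$, we then have $\mathrm{Re}\,s=O(\epsilon^3)$.

### The mean phase and the locked mode

Near $s=0$, three components remain, with $\lambda_0=s$ and $\lambda_\pm=\lambda_\nu(s\pm i\omega)$. Put $s=2\epsilon^2\sigma$.

For large $|\sigma|$, we have $|\lambda_\pm|\gtrsim\epsilon|\sigma|^{1/2}$. Moreover $C_{00}=F_*\cos\beta+O(\epsilon)>0$, so $|s+\epsilon C_{00}|\gtrsim|s|+\epsilon$. Divide each row and each column of $\mathcal M$ by the corresponding $(|\lambda_i|+\epsilon)^{1/2}$. The resulting matrix is diagonally dominant. There are thus no solutions for $|\sigma|>\sigma_0$, with $\sigma_0$ independent of $\epsilon$.

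For $|\sigma|\le\sigma_0$, we have $s/\epsilon\to0$ and, uniformly,

$$
\lambda_\pm/2\epsilon\to L_\pm=(\pm i\sigma-q^2)^{1/2}.
$$

For $\mathrm{Re}\,\sigma\ge0$, $L_+$ lies in the closed first quadrant and $L_-$ in the closed fourth quadrant. The matrix $\mathcal M/\epsilon$ converges to the linearization of Eqs. (S.6) and (S.7). With $\delta a=a_*u$, $\delta\psi=v$ and $p=-F''(a_*)\cos\beta>0$, this reads

$$
\delta\theta=lv,\qquad (L_\pm\mp iq)(u\pm iv)+(p\pm2iq)u=0.\tag{S.10}
$$

Using $L_\pm\mp iq=\sigma/(q\mp iL_\pm)$, the determinant is a nonzero constant times

$$
\frac{\sigma D(\sigma)}{(q-iL_+)(q+iL_-)},\qquad
D=\sigma+pq+\Big(q-\frac{ip}2\Big)L_++\Big(q+\frac{ip}2\Big)L_-.\tag{S.11}
$$

Both factors in the denominator have real part at least $q$. For the numerator,

$$
\mathrm{Re}\,D=\mathrm{Re}\,\sigma+pq+q\,\mathrm{Re}(L_++L_-)+\frac p2\,\mathrm{Im}(L_+-L_-)\ge pq>0.\tag{S.12}
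$$

The only zero of the limiting determinant in the closed right half-plane is therefore the simple zero at $\sigma=0$. Uniform convergence excludes exact zeros outside a small disc around it. Inside that disc, the exact determinant is analytic, because the branch points tend to $\pm iq^2$. By Hurwitz's theorem it has exactly one zero there. Time-translation invariance fixes this zero at $s=0$, which completes the proof.

## S.5 Harmonic confinement and barrier density

### The dipole mode and condition (i)

In a harmonic waveguide, local equilibrium gives $\partial_yn=-M\omega_y^2y\chi$. Hence $f\propto y$ is a mode of frequency $\omega_y$ for any equation of state.

Condition (i) excludes symmetric cross-sections such as circles and rectangles, but it is generic in the following sense. Let $\mu\propto n^g$, $\eta=\omega_z/\omega_y$ and $\omega_y=1$. The modes are polynomials. On their highest-degree terms, the mode operator acts as

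$$
y\partial_y+\eta^2z\partial_z+\tfrac g2(y^2+\eta^2z^2)\nabla_\perp^2 .
$$

At $g=0$, the monomial $y^rz^{r'}$ has frequency $(r+\eta^2r')^{1/2}$. No resonance involving a mode with $r'>0$ then holds identically in $\eta$. For $r'=0$ and generic $\eta$, the frequency is $\sqrt r\,[1+g(r-1)/4]+O(g^2)$, which lifts the remaining resonances. Each resonance condition is algebraic in $(g,\eta)$. Thus (i) holds outside a set of measure zero.

### Conditions (ii) and (iii)

Write $f=y/\ell$ and take $l=2j$.

Suppose first that $j_c$ is independent of $y$ for $|y|<b$ and zero outside. With $\xi=ab/\ell$, we have $F=\xi^{-1}\int_0^\xi J_l$ and $\xi\,dF/d\xi=J_l(\xi)-F$. This derivative is positive while $J_l$ first increases, and negative at the first zero of $J_l$. At the critical point in between, $\xi\,d^2F/d\xi^2=J_l'<0$, so (ii) holds. Also $J_l(a_*f)\ge0$ on the whole junction, so (iii) holds. Together with the preceding paragraph, this gives a family of junctions satisfying all three conditions for every even $l$.

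For a Gaussian $j_c$ of rms width $w_y$, averaging the integral representation of $J_{2j}$ gives $F=e^{-u}\mathcal I_j(u)$, with $u=a^2w_y^2/4\ell^2$. As a function of $u$, it obeys

$$
u^2F''+(2u^2+u)F'+(u-j^2)F=0 .
$$

A degenerate critical point would have $u=j^2$ and $F'''\neq0$, so it could not be a maximum. Hence (ii) holds, while (iii) must be checked for each retained mode. For large $j$, $F\simeq e^{-j^2/2u}/\sqrt{2\pi u}$, whose maximum is $(2\pi e)^{-1/2}/j$. The values for $j=1,2$ follow from tabulated Bessel functions.

### Critical current and central density

This step uses a mean-field approximation and enters only Eq. (8). Deep inside an opaque barrier the pair wave equation is linear, and

$$
\Psi=\Phi(x,\mathbf r)e^{i\theta_R}+\Phi(-x,\mathbf r)e^{i\theta_L},
$$

with $\Phi$ real. At $x=0$, $\Psi$ vanishes where $\varphi=\pi$, which identifies the vortex cores. The equilibrium density there is $4\Phi^2$, and the current density is $(2\hbar/M)\,\Phi\,\partial_x\Phi\,\sin\varphi$.

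Integrating over the plane gives $I_c=\hbar k_bn_{0x}/2M$, where $k_b$ is the density-weighted mean of $\partial_x\ln\Phi$. For a barrier of height $V_0$, $\hbar k_b\simeq[2M(V_0-\mu)]^{1/2}$. Both $k_b$ and the effective junction area vary algebraically with $V_0$, whereas $n_0$ varies exponentially. Inserting this $I_c$ into Eq. (6) gives Eq. (8).
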